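# On the Complexity of Policy Iteration for $L_1$ and $L_\infty$ Robust Markov Chains: A Short Proof of a Linear Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

In a robust Markov chain (RMC), an adversary picks the transition distribution of each state from an uncertainty set so as to maximize the discounted cost. Solving an RMC is the policy-evaluation step for robust Markov decision processes (RMDPs). Asadi, Chatterjee, Montaseri and Shafiee proved that, for a constant discount factor, policy iteration solves $n$-state RMCs with $L_1$ or $L_\infty$ uncertainty sets in $O(n^3\log^2 n)$ iterations. Their proof follows the binary scales of cumulative transition probabilities and relies on Siegel's lemma. We give an elementary proof that follows a single number: the largest difference in optimal value between two states that the current policy ranks in the wrong order. We obtain (a) a bound of $O(n)$ iterations, which is tight; (b) a self-contained derivation of strong polynomiality for the corresponding RMDPs; and (c) by a separate argument, shorter proofs of the hardness and membership results for $L_p$ uncertainty sets with integer $1<p<\infty$.

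## 1 Introduction

**Robust Markov decision processes.** An RMDP [Iye05, NE05] models an agent who knows the transition probabilities only approximately. In the $(s,a)$-rectangular model, each state-action pair has its own set of possible distributions. The agent chooses actions to minimize the discounted cost, and an adversary chooses distributions to maximize it. Fixing the agent's policy leaves an RMC, in which only the adversary makes choices.

**Exact value computation.** For a constant discount factor, policy iteration is strongly polynomial on MDPs [Ye11] and on turn-based stochastic games [HMZ13]. These proofs discard suboptimal actions one at a time. In an RMC, the adversary's actions are the vertices of the uncertainty sets. There can be exponentially many of them, so another measure of progress is needed.

**Previous computational results.** The first strongly polynomial bound for RMCs was $O(n^4\log^2 n)$ iterations for $L_\infty$ sets [ACG+26]. The closest work to ours is that of Asadi, Chatterjee, Montaseri and Shafiee [ACMS26]. Their central result, Theorem 2 there, is a bound of $O(n^3\log^2 n)$ for both $L_1$ and $L_\infty$ sets. They complement it with a reduction from RMDPs to RMCs and with complexity bounds for the other $L_p$ norms.

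Zhong and Ye [ZY26] later gave a general framework in which the number of evaluation steps is controlled by a parameter, which they then estimate for several families of sets. They improve the arithmetic complexity for $L_1$ and $L_\infty$ sets, and also cover interval, weighted $L_1$ and Wasserstein sets.

**Our contributions.** The main contribution is a one-page proof of [ACMS26, Theorem 2] for the same algorithm, every discount factor and every initial policy. The proof lowers the bound to $O(n)$ for a constant discount factor, and this order is optimal (Theorem 1). We also prove the other two theorems of [ACMS26]. For the reduction from RMDPs (Theorem 2), we use the standard argument and claim no novelty. For $L_p$ sets (Theorem 3), we keep the gadget of [ACMS26] but need neither their equivalence between root-sum problems nor their KKT system.

**Technical contributions.** The analysis in [ACMS26] attaches a potential to each of up to $n^2$ cumulative probabilities. It writes these probabilities as signed sums of the input numbers, separately for each norm. It then uses Siegel's lemma to count the binary scales of such sums.

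We measure progress on the values instead. The adversary's best response to a vector depends only on how that vector orders the states. We show that the error of the next policy is therefore controlled by the *largest inversion* of the current order. This quantity is a distance between two of the $n$ optimal values, and $n$ points admit at most $n-1$ successively halving positive distances. No transition probability appears in the potential or in the count, and no parameter remains to be estimated for each family of sets.

**Related works.** Several ingredients of the proof are known.

- Playing geometric convergence against a two-sided error bound is the method of [Ye11, HMZ13, Sch16]. A halving version appears in [ACG+26, ACMS26], and our block length $H$ is essentially that of [ZY26].
- That sorting determines the best response is classical for interval sets [GLD00] and for $L_1$ sets [JOA10]. It is an instance of Edmonds' greedy algorithm [Edm70]. We reprove it by prefix sums and summation by parts, which are also used in [ACMS26].
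- Gimbert and Horn [GH09] solve simple stochastic games by improving an ordering of the random vertices. Their iteration bound is the number of orderings.
- That $n$ points have only $O(n)$ distance scales is folklore in metric geometry.

To our knowledge, the inversion potential and its use in Lemma 4 are new. In a different direction, Suilen and Pérez [SP26] solve polytopic $(s,a)$-rectangular RMDPs in polynomial time even when the discount factor is part of the input. Their method is fixed-point approximation rather than policy iteration.

## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$, and $\Delta(X)$ for the distributions on a finite set $X$. Vector inequalities are componentwise. Adding a scalar to a vector adds it to every coordinate.

**Robust MDPs and robust MCs.** An RMDP has states $[n]$, actions $[m]$, a cost vector $c\in\mathbb R^n$ and a discount factor $\gamma\in[0,1)$. Each pair $(s,a)$ has a successor set $\mathit{Succ}(s,a)\subseteq[n]$ and a non-empty compact uncertainty set $\mathcal P(s,a)\subseteq\Delta(\mathit{Succ}(s,a))$. An RMC is the case $m=1$, where we omit the action. An *$L_p$ uncertainty set* has the form
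$$\mathcal P(s)=\{q\in\Delta(\mathit{Succ}(s)) : \|q-\hat q_s\|_p\le\delta_s\},$$
with nominal distribution $\hat q_s\in\Delta(\mathit{Succ}(s))$ and radius $\delta_s\ge0$.

**Policies and values.** Positional policies suffice for both players [Iye05, NE05]. In an RMC, an adversary policy $\tau$ selects $\tau(s)\in\mathcal P(s)$ for each state. The Bellman operators are
$$(T_\tau x)_s=c_s+\gamma\,\tau(s)^\top x,\qquad (Tx)_s=c_s+\gamma\max_{q\in\mathcal P(s)}q^\top x .$$
In an RMDP, an agent policy is a map $\sigma:[n]\to[m]$, and we put
$$Q_{s,a}(x)=c_s+\gamma\max_{q\in\mathcal P(s,a)}q^\top x,\qquad (T_\sigma x)_s=Q_{s,\sigma(s)}(x),\qquad (Tx)_s=\min_a Q_{s,a}(x).$$
Each operator $F\in\{T_\tau,T_\sigma,T\}$ is monotone and satisfies $F(x+b)=Fx+\gamma b$ for scalars $b$. Hence it is a $\gamma$-contraction in the maximum norm. The fixed points of $T_\tau$, $T_\sigma$ and $T$ are the policy values $v^\tau$, $v^\sigma$ and the optimal value $v^\star$, respectively [Iye05, NE05]. A policy is optimal if its value is $v^\star$. We use the following textbook estimate.

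**Lemma 1 (Comparison).** *Let $F$ be one of these operators, with fixed point $x_F$, and let $b\in\mathbb R$. If $Fx\ge x-b$, then $x_F\ge x-\frac{b}{1-\gamma}$. The same holds with both inequalities reversed.*

*Proof.* The vector $y=x-\frac b{1-\gamma}$ satisfies $Fy=Fx-\frac{\gamma b}{1-\gamma}\ge y$. Hence $y\le Fy\le F^2y\le\cdots\to x_F$. The reversed case is symmetric. ∎

**Problem statement.** Problems $\mathsf{DiscRMC}$ and $\mathsf{DiscRMDP}$ ask for $v^\star$ and optimal policies in an RMC and an RMDP, respectively. Their decision versions ask whether $v^\star_{s_0}\ge\lambda$ for a given state $s_0$ and threshold $\lambda$.

## 3 Overview of Results

### 3.1 Complexity Definitions

**Strongly polynomial algorithms.** Such an algorithm uses a number of arithmetic operations that is polynomial in the dimensions of the input. On rational input, all its intermediate numbers have polynomial bit-size.

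**Root sums and the reals.** Given positive integers $a_1,\dots,a_N$ and an integer $\alpha$, the problem $p$-ROOT-SUM asks whether $\sum_i a_i^{1/p}\ge\alpha$. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the real solvability of a Boolean combination of polynomial inequalities with rational coefficients.

### 3.2 Main Results

We analyze the two algorithms of [ACMS26].

> **Algorithm RMC-PI.** Start from any adversary policy $\tau^0$. For $t=0,1,\dots$:
> 1. Compute $v^t=v^{\tau^t}$ by solving the linear system $v^t=T_{\tau^t}v^t$.
> 2. For each state $s$, choose $\tau^{t+1}(s)\in\arg\max_{q\in\mathcal P(s)}q^\top v^t$.
> 3. If $\tau^{t+1}=\tau^t$, return this policy.

> **Algorithm RMDP-PI.** Start from any agent policy $\sigma^0$. For $t=0,1,\dots$:
> 1. Compute $v^t=v^{\sigma^t}$ by solving the RMC induced by $\sigma^t$.
> 2. For each state $s$, choose $\sigma^{t+1}(s)\in\arg\min_a Q_{s,a}(v^t)$.
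> 3. If $\sigma^{t+1}=\sigma^t$, return this policy.

Ties may be broken by any rule that depends only on $s$ and $v^t$. This includes the rules of [ACMS26]. Let $H$ and $K$ be the least positive integers with
$$\gamma^H\le\frac{1-\gamma}{2}\qquad\text{and}\qquad\gamma^K<1-\gamma .$$

**Theorem 1 (Main theorem).** *On an RMC with $L_1$ or $L_\infty$ uncertainty sets, RMC-PI returns an optimal policy within $(n-1)H+3$ iterations. For constant $\gamma$, this solves $\mathsf{DiscRMC}$ in strongly polynomial time. For every $\gamma\in(0,1)$, every $n\ge3$ and either norm, some instance requires $n-1$ iterations.*

**Theorem 2** ([ACMS26, Theorem 1])**.** *For compact uncertainty sets, RMDP-PI returns an optimal policy within $n(m-1)K+2$ iterations, each using two solutions of $\mathsf{DiscRMC}$. For constant $\gamma$, a strongly polynomial algorithm for $\mathsf{DiscRMC}$ therefore gives one for $\mathsf{DiscRMDP}$.*

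**Theorem 3** ([ACMS26, Theorem 3])**.** *Fix an integer $p\ge2$ and a rational $\gamma\in(0,1)$. The decision version of $\mathsf{DiscRMC}$ with $L_p$ uncertainty sets is $p$-ROOT-SUM-hard and belongs to $\exists\mathbb R$.*

| Uncertainty sets | RMC-PI iterations | Objects counted | Reference |
|---|---|---|---|
| $L_\infty$ | $O(n^4\log^2 n)$ | scales of signed subset sums | [ACG+26] |
| $L_1$, $L_\infty$ | $O(n^3\log^2 n)$ | scales of signed subset sums | [ACMS26] |
| $L_1$, $L_\infty$ | $\Theta(n)$ | edges of a forest | **Theorem 1** |

*Table 1: Worst-case bounds for constant $\gamma\in(0,1)$. Our comparison with [ZY26] concerns its general framework. We have not checked its family-specific estimates and do not list them.*

**Significance.** The bound in [ACMS26, Theorem 2] is $O(n^3\log n\cdot\lceil\log_\gamma\frac{1-\gamma}{n}\rceil)$, with the logarithm rounded up as in its proof. For $n\ge2$ we have $H=\lceil\log_\gamma\frac{1-\gamma}2\rceil\le\lceil\log_\gamma\frac{1-\gamma}n\rceil$. Thus Theorem 1 implies that bound uniformly in $\gamma$. Combined with Theorem 2, it shows that $L_1$ and $L_\infty$ RMDPs with a constant discount factor are solvable in strongly polynomial time. The next three sections outline the proofs, and the appendices give them in full.

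## 4 Overview of Theorem 1: A Linear Bound for RMCs with $L_1,L_\infty$ Uncertainty Sets

Let $e_t=\|v^\star-v^t\|_\infty$. As usual for policy iteration, $v^t\le v^\star$ and $e_{t+1}\le\gamma e_t$. The full proof is in Appendix A.

**Policy improvement depends only on the order.** A best response to $v^t$ is also a best response to every vector whose coordinates are ordered like those of $v^t$. The iteration bound uses nothing else about the two norms.

**Potential function and sandwich bounds.** Let $D_t$ be the largest value of $v^\star_i-v^\star_j$ over pairs with $v^t_i\le v^t_j$. Two states can be misordered only if their optimal values differ by at most the error, so $D_t\le e_t$. Conversely, raising each coordinate of $v^\star$ by at most $D_t$ produces a vector ordered like $v^t$. The next policy is an exact best response to that vector, which gives $e_{t+1}\le\frac{\gamma}{1-\gamma}D_t$.

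**Counting the halvings.** It follows that $D_t$ halves every $H$ iterations. Every $H$ iterations, draw an edge between two states that attain $D_t$. By the triangle inequality, edges of halving positive lengths cannot close a cycle. So at most $n-1$ edges are drawn before $D_t=0$.

## 5 Overview of Theorem 2: From RMCs to RMDPs

The agent has only $nm$ state-action pairs, so the elimination argument of [Ye11] applies directly. The largest optimality gap among the actions in use strictly decreases every $K$ iterations, and it has at most $n(m-1)$ possible positive values. Appendix B gives the details.

## 6 Overview of Theorem 3: RMCs with $L_p$ Uncertainty Sets

**Hardness.** Maximizing over an $L_p$ ball evaluates the dual norm, so the gadget of [ACMS26] computes a power $b^{(p-1)/p}$. We take $b=2^pa^{p-1}$, for which this power is an integer multiple of $a^{1/p}$. This gives a direct reduction from $p$-ROOT-SUM.

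**Upper bound.** Since the adversary maximizes, any policy that reaches the threshold is a certificate. Its optimality need not be encoded. Appendix C contains both proofs.

## 7 Conclusion and Limitations

For a constant discount factor, policy iteration on $L_1$ and $L_\infty$ RMCs takes $\Theta(n)$ iterations in the worst case, because one ordering of the states determines the best response at all states. The argument has two limitations. First, it does not cover weighted $L_1$ or Wasserstein sets, where the order alone does not determine the best response. For those sets, see [ZY26]. Second, the lower bound concerns only the dependence on $n$, and we do not know whether the factor $H$ is necessary as $\gamma\to1$.

## References

[ACG+26] A. Asadi, K. Chatterjee, E. Goharshady, M. Karrabi, A. Montaseri, C. Pagano. Strongly polynomial time complexity of policy iteration for $L_\infty$ robust MDPs. arXiv:2601.23229, 2026.

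[ACMS26] A. Asadi, K. Chatterjee, A. Montaseri, A. Shafiee. On the complexity of discounted robust MDPs with $L_p$ uncertainty sets. arXiv:2605.07459, 2026.

[Edm67] J. Edmonds. Systems of distinct representatives and linear algebra. *J. Res. Nat. Bur. Standards* 71B, 1967.

[Edm70] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.

[GH09] H. Gimbert, F. Horn. Solving simple stochastic games with few random vertices. *Log. Methods Comput. Sci.* 5(2), 2009.

[GLD00] R. Givan, S. Leach, T. Dean. Bounded-parameter Markov decision processes. *Artif. Intell.* 122, 2000.

[HMZ13] T. D. Hansen, P. B. Miltersen, U. Zwick. Strategy iteration is strongly polynomial for 2-player turn-based stochastic games with a constant discount factor. *J. ACM* 60(1), 2013.

[Iye05] G. N. Iyengar. Robust dynamic programming. *Math. Oper. Res.* 30(2), 2005.

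[JOA10] T. Jaksch, R. Ortner, P. Auer. Near-optimal regret bounds for reinforcement learning. *J. Mach. Learn. Res.* 11, 2010.

[NE05] A. Nilim, L. El Ghaoui. Robust control of Markov decision processes with uncertain transition matrices. *Oper. Res.* 53(5), 2005.

[Sch16] B. Scherrer. Improved and generalized upper bounds on the complexity of policy iteration. *Math. Oper. Res.* 41(3), 2016.

[SP26] M. Suilen, G. A. Pérez. The complete computational complexity of discounted robust Markov decision processes. arXiv:2612.22698, 2026.

[Ye11] Y. Ye. The simplex and policy-iteration methods are strongly polynomial for the Markov decision problem with a fixed discount rate. *Math. Oper. Res.* 36(4), 2011.

[ZY26] H. Zhong, Y. Ye. Linear programming representations and strongly polynomial algorithms for robust Markov decision processes. arXiv:2610.02131, 2026.

## A Proof of Theorem 1: A Linear Bound for RMCs with $L_1,L_\infty$ Uncertainty Sets

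We ignore the stopping test, so that $\tau^t$, $v^t$ and $e_t=\|v^\star-v^t\|_\infty$ are defined for all $t\ge0$.

### A.1 Policy Improvement Depends Only on the Order

Both lemmas of this subsection are standard. We prove them to keep the argument self-contained.

**Lemma 2.** *For all $t$, we have $v^t\le v^\star$ and $e_{t+1}\le\gamma e_t$.*

*Proof.* By the choice of $\tau^{t+1}$, we have $T_{\tau^{t+1}}v^t=Tv^t\ge T_{\tau^t}v^t=v^t$. Lemma 1 with $b=0$, applied to $T$ and to $T_{\tau^{t+1}}$, gives $v^\star\ge v^t$ and $v^{t+1}\ge v^t$. Hence
$$v^{t+1}=T_{\tau^{t+1}}v^{t+1}\ge T_{\tau^{t+1}}v^t=Tv^t\ge T(v^\star-e_t)=v^\star-\gamma e_t.\qquad∎$$

**Lemma 3.** *Let $\mathcal P$ be an $L_1$ or $L_\infty$ uncertainty set. Let $v,w\in\mathbb R^n$ be such that $v_i\le v_j$ implies $w_i\le w_j$. Then every maximizer of $q^\top v$ over $\mathcal P$ also maximizes $q^\top w$.*

*Proof.* Let $\hat q$ and $\delta$ be the nominal distribution and the radius. Name the successors $1,\dots,d$ so that $v_1\ge\dots\ge v_d$, and hence $w_1\ge\dots\ge w_d$. Write $q[k]=q_1+\dots+q_k$. The following *greedy distribution* $g\in\mathcal P$ maximizes $q[k]$ over $\mathcal P$ for all $k$ at once.

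- *$L_\infty$ sets.* Here $\mathcal P$ consists of the distributions with $\max(0,\hat q_j-\delta)\le q_j\le\hat q_j+\delta$. Start at the lower bounds and raise coordinates $1,2,\dots$ in turn to their upper bounds, stopping as soon as the total mass is $1$. For each $k$, either the first $k$ coordinates are at their upper bounds or all the others are at their lower bounds. In both cases $g[k]$ is maximal.
- *$L_1$ sets.* Start at $\hat q$ and move mass to coordinate $1$, emptying $d,d-1,\dots,2$ in turn, until $\delta/2$ has been moved or nothing is left to move. Then $g[k]=\min(1,\hat q[k]+\delta/2)$. No $q\in\mathcal P$ exceeds this, since the positive entries of $q-\hat q$ sum to $\frac12\|q-\hat q\|_1\le\delta/2$.

For $q\in\mathcal P$ and $x\in\{v,w\}$, summation by parts gives
$$(g-q)^\top x=\sum_{k=1}^{d-1}\big(g[k]-q[k]\big)(x_k-x_{k+1}).$$
All terms are non-negative, so $q$ is a maximizer for $x$ exactly when all of them vanish. A term that vanishes for $v$ also vanishes for $w$, because $v_k=v_{k+1}$ implies $w_k=w_{k+1}$. ∎

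### A.2 Potential Function and Sandwich Bounds

**Definition 1 (Largest inversion).** Let
$$D_t=\max\{\,v^\star_i-v^\star_j \;:\; i,j\in[n],\ v^t_i\le v^t_j\,\}.$$
Taking $i=j$ shows that $D_t\ge0$.

**Lemma 4.** *For all $t$, we have $D_t\le e_t$ and $e_{t+1}\le\frac{\gamma}{1-\gamma}D_t$.*

*Proof.* By Lemma 2, $v^t\le v^\star\le v^t+e_t$. So $v^t_i\le v^t_j$ implies $v^\star_i-v^\star_j\le(v^t_i+e_t)-v^t_j\le e_t$, which is the first bound.

For the second bound, define the running maximum
$$w_j=\max\{\,v^\star_i : v^t_i\le v^t_j\,\}.$$
Then $v^\star\le w\le v^\star+D_t$, and $v^t_j\le v^t_k$ implies $w_j\le w_k$. The policy $\tau=\tau^{t+1}$ picks a maximizer for $v^t$ at each state, so Lemma 3 gives $T_\tau w=Tw$. Therefore
$$T_\tau v^\star\ \ge\ T_\tau(w-D_t)\ =\ Tw-\gamma D_t\ \ge\ Tv^\star-\gamma D_t\ =\ v^\star-\gamma D_t .$$
Lemma 1 now yields $v^{t+1}\ge v^\star-\frac{\gamma}{1-\gamma}D_t$. ∎

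### A.3 Counting the Halvings

*Proof of the iteration bound in Theorem 1.* By Lemmas 2 and 4,
$$D_{t+H}\ \le\ e_{t+H}\ \le\ \gamma^{H-1}e_{t+1}\ \le\ \frac{\gamma^H}{1-\gamma}D_t\ \le\ \frac12D_t. \tag{1}$$

Suppose that the $n$ numbers $D_0,D_H,\dots,D_{(n-1)H}$ are all positive. For each of them, join two states $i,j$ that attain it by an edge of length $|v^\star_i-v^\star_j|$. These $n$ edges on $n$ vertices contain a cycle. Let $\ell$ be the length of its longest edge. By (1), its finitely many other edges have total length strictly less than $\ell/2+\ell/4+\dots=\ell$. This contradicts the triangle inequality.

Hence $D_t=0$ for some $t\le(n-1)H$. Lemmas 4 and 2 give $v^{t+1}=v^{t+2}=v^\star$, and so $\tau^{t+2}=\tau^{t+3}$. The algorithm therefore stops within $t+3$ iterations. Whenever it stops, say with $\tau^{k+1}=\tau^k$, we have $Tv^k=T_{\tau^k}v^k=v^k$, so the returned policy is optimal. ∎

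**Remark 1.** The proof applies to any uncertainty sets that satisfy the conclusion of Lemma 3, and the type of set may vary from state to state. For example, the $L_\infty$ case of that lemma works unchanged for arbitrary interval constraints.

### A.4 Running Time and Tightness

It remains to check the last two sentences of Theorem 1.

**Running time.** Start from the nominal policy and use the greedy distributions of Lemma 3 in the improvement step. After one sort, each is computed with $O(n)$ operations. Its entries are integer combinations of $1$, $\delta_s/2$ and the nominal probabilities, with coefficients of magnitude $O(n)$. Their bit-size is thus polynomial in the input size, independently of $t$. Gaussian elimination computes $v^t$ with $O(n^3)$ operations on numbers of polynomial bit-size [Edm67]. The total is $O(n^4H)$ operations, which is strongly polynomial for constant $\gamma$.

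**Tightness.** We adapt the Long Chain benchmark of [ACMS26] by handing its choices to the adversary. States $1$ and $n$ are absorbing, with costs $0$ and $\gamma^{-n}$. Each state $1<i<n$ has cost $-1$, successors $\{1,i+1\}$ and radius $2$. In either norm, all distributions on these two successors are allowed. Let $\tau^0$ send every such state to state $1$.

Suppose that $\tau^t$ sends $i$ to $i+1$ for $n-t\le i<n$, and to $1$ for $1<i<n-t$. Then $v^t_1=0$, $v^t_i=-1$ for $1<i<n-t$, and
$$v^t_i=\frac{\gamma^{-i}-1+\gamma^{n-i}}{1-\gamma}>0\qquad\text{for } i\ge n-t .$$
If $t<n-2$, the improvement step therefore switches state $n-t-1$ and no other. By induction, $\tau^0,\dots,\tau^{n-2}$ are distinct, and the algorithm needs $n-1$ iterations. ∎

## B Proof of Theorem 2: From RMCs to RMDPs

### B.1 Elimination of Actions

Now let $v^t=v^{\sigma^t}$ and $e_t=\|v^t-v^\star\|_\infty$. The proof of Lemma 2, with the inequalities reversed and $v^\star+e_t$ in place of $v^\star-e_t$, gives $v^t\ge v^\star$ and $e_{t+1}\le\gamma e_t$. Define
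$$G_t=\max_s\big(Q_{s,\sigma^t(s)}(v^\star)-v^\star_s\big)\ \ge 0.$$
From $T_{\sigma^t}v^\star\le T_{\sigma^t}v^t=v^t$ we get $G_t\le e_t$. From $T_{\sigma^t}v^\star\le v^\star+G_t$ and Lemma 1 we get $e_t\le G_t/(1-\gamma)$. So whenever $G_t>0$,
$$G_{t+K}\le e_{t+K}\le\frac{\gamma^K}{1-\gamma}G_t<G_t .$$
Each $G_t$ is one of the numbers $Q_{s,a}(v^\star)-v^\star_s$. At most $n(m-1)$ of these are positive, since every state has an action for which the difference is zero. Thus $G_t=0$ for some $t\le n(m-1)K$. Then $v^t=v^{t+1}=v^\star$, so $\sigma^{t+1}=\sigma^{t+2}$ and the algorithm stops within $t+2$ iterations. As in Appendix A.3, the stopping test certifies optimality.

### B.2 Reduction to Two RMC Oracle Calls

One call computes $v^t$. For the improvement step we use the batch construction of [ACMS26]. Make an absorbing copy of each state $j$ with cost $(1-\gamma)v^t_j$, so that the copy has value $v^t_j$. For each pair $(s,a)$, add a state with cost $c_s$ whose uncertainty set is $\mathcal P(s,a)$, placed on the copies. This state has value $Q_{s,a}(v^t)$, so a second call computes all these numbers. In the last iteration $v^t=v^\star$, and this call also supplies an optimal adversary distribution for every pair $(s,a)$.

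The first call of each iteration is made on a part of the original input. The second is made on the original input and the output of the first. If the RMC solver is strongly polynomial, all bit-sizes are therefore bounded by one polynomial, independently of $t$. This proves Theorem 2. ∎

## C Proof of Theorem 3: RMCs with $L_p$ Uncertainty Sets

### C.1 Hardness via a Direct Reduction

**Lemma 5.** *Given a positive integer $a$, one can construct in polynomial time a rational RMC with $L_p$ uncertainty sets that has a state of value $\gamma a^{1/p}$.*

*Proof.* Expand $2^{p-1}a^{p-1}$ in base $2^p$. Each place value is a $p$-th power and each digit is less than the constant $2^p$. This gives positive integers $u_1,\dots,u_M$ with $M=O(\log 2a)$ and $\sum_k u_k^p=2^{p-1}a^{p-1}$. Put
$$x=(u_1,\dots,u_M,-u_1,\dots,-u_M),\qquad y_k=\operatorname{sign}(x_k)\,|x_k|^{p-1}.$$
Then $x^\top y=\|x\|_p^p=2^pa^{p-1}$, and
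$$\|y\|_{p/(p-1)}=\|x\|_p^{p-1}=r\,a^{1/p},\qquad\text{where } r=2^{p-1}a^{p-2}.$$

Take a state of cost $0$ with $2M$ absorbing successors, uniform nominal distribution $\hat q$ and radius $\delta=1/(2M)$. Give successor $k$ the cost $(1-\gamma)y_k/(\delta r)$, so that its value is $y_k/(\delta r)$. Since $\hat q^\top y=0$, Hölder's inequality shows that every $q$ in the uncertainty set satisfies
$$q^\top y=(q-\hat q)^\top y\le\delta r\,a^{1/p}.$$
Equality holds at $q=\hat q+\delta x/\|x\|_p$. This vector is a distribution, because the entries of $x$ sum to zero and no coordinate moves by more than $\delta=\hat q_k$. The state therefore has value $\gamma a^{1/p}$. ∎

Given an instance $a_1,\dots,a_N,\alpha$ of $p$-ROOT-SUM, apply Lemma 5 to each $a_i$. Add a state $s_0$ with cost $0$ and radius $0$ that moves uniformly to the $N$ resulting states. Then $v^\star_{s_0}=\frac{\gamma^2}{N}\sum_i a_i^{1/p}$. The threshold $\lambda=\gamma^2\alpha/N$ completes the reduction.

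### C.2 ETR Upper Bound

Every adversary policy satisfies $Tv^\tau\ge v^\tau$, and hence $v^\tau\le v^\star$ by Lemma 1. Equality holds for a policy that picks maximizers for $v^\star$. So $v^\star_{s_0}\ge\lambda$ if and only if some policy has $v^\tau_{s_0}\ge\lambda$. The latter holds if and only if the following system has a real solution $(q,z,v)$, where $s$ ranges over $[n]$ and $j$ over $\mathit{Succ}(s)$:
$$q_{s,j}\ge0,\qquad \sum_j q_{s,j}=1,\qquad -z_{s,j}\le q_{s,j}-\hat q_{s,j}\le z_{s,j},\qquad \sum_j z_{s,j}^p\le\delta_s^p,$$
$$v_s=c_s+\gamma\sum_j q_{s,j}v_j,\qquad v_{s_0}\ge\lambda .$$
Indeed, the first line is solvable in $z$ exactly when each $q_s$ lies in $\mathcal P(s)$, and the equations in the second line force $v$ to be the value of this policy. The system has polynomial size, so the problem belongs to $\exists\mathbb R$. This proves Theorem 3. ∎
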